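\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of Throughput-Optimality for\\ Scheduling with Interactive Optimization Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suk and Shin (2014) proposed to schedule a constrained queueing network by running one iteration of an optimization method per time slot, and gave sufficient conditions for throughput-optimality. We give a short proof of their theorem from first principles. The time the method needs to recover from a change of weights is charged to the distance the queues traveled to cause that change. A one-step drift inequality then finishes the proof, and also shows that the queues reach a bounded set in expected time linear in their initial size. One of the printed conditions omits an additive rounding term, and we show by example that the theorem is false without it. We prove the corrected theorem in full generality. The printed conditions suffice unchanged when the derivatives of the two weight functions have a limiting ratio, as they do in all of Suk and Shin's applications.
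\end{abstract}

\section{Introduction}

In a switch or a wireless network, a scheduler must decide in every time slot which compatible set of queues to serve. The maximum-weight rule of Tassiulas and Ephremides \cite{TE92} stabilizes every strictly admissible load, at the price of solving a combinatorial optimization problem in each slot. Suk and Shin \cite{SuSh} showed how to spread this work over time. They treat one iteration of an optimization method as a query to an oracle, make one query per slot, and use integer weights that seldom change. Their main theorem \cite[Theorem 2]{SuSh} deduces throughput-optimality from growth conditions on the weights and on the convergence time of the oracle. Its proof occupies Sections 2.3, 3.3 and 5 and the three appendices of their paper.\footnote{Section and statement numbers, and the words ``as printed'', refer to the arXiv version of \cite{SuSh}. We have not compared it with the journal version.} The proof given here takes about two pages.

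\subsection{Our Contribution}

Call a slot \emph{bad} if its schedule does not have nearly maximum weight. The proof consists of three observations.
\begin{enumerate}
\item Between two changes of the same weight, the queue vector moves a distance much larger than the convergence time of the oracle (Proposition~\ref{prop:distance}).
\item The queue vector moves a bounded expected distance per slot. If each restart of the oracle is charged to the motion that caused it, the bad slots are therefore a small fraction of all slots in expectation (Lemma~\ref{lem:count}).
\item A Lyapunov function of linear growth has drift at most a negative constant in a good slot, and at most a positive constant in a bad one (Lemma~\ref{lem:drift}).
\end{enumerate}

The proof in \cite{SuSh} instead works over a time window whose length depends on the state. It conditions on an event that confines the queues during the window, and then on a second event on which most schedules are good. The complements are handled by Markov's inequality and two forms of Chebyshev's inequality, and the conclusion comes from a state-dependent Lyapunov--Foster criterion \cite{FK04}. Our charging inequality holds on every sample path, however large the arrivals are. So we need no window, no high-probability events, no tail estimates and no stability criterion. We also obtain an explicit linear bound on the hitting time of a bounded set, which implies the positive recurrence asserted in \cite{SuSh}.

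One hypothesis of the theorem needs a repair. When the longest queue has length $y$, the algorithm may use a weight as large as $f(y)+2$, where $f$ is the weight function. Condition {\bf C6} of \cite{SuSh} leaves out the ``$+2$'', and the proof there bounds the convergence time at $f(y+2)$. No proof can close this gap, because the statement as printed has a counterexample (Proposition~\ref{prop:counter}). We prove the theorem with the ``$+2$'' restored and with no other added assumption. We also prove it under the printed conditions whenever the weight functions satisfy either of two mild regularity properties (Corollary~\ref{cor:ss}). The counterexample only explains the form of the statement and is not used in the proof.

\subsection{Related Work}

The model, the algorithm and the idea of cutting time at the changes of the weight vector are due to Suk and Shin \cite{SuSh}. Theirs is the only earlier proof of the theorem that we know. Their framework unifies the pick-and-compare algorithm of Tassiulas \cite{T98} and the random access algorithms of Rajagopalan, Shah and Shin \cite{RSS09,SS12}. The latter papers, like that of Ghaderi and Srikant \cite{GS10}, already bound all weights below by a function of the longest queue, and they analyze a slowly varying Markov chain. The principle that nearly optimal schedules with high probability suffice for stability appears in Eryilmaz, Srikant and Perkins \cite{ESP05}. Wang and Javidi \cite{WJ15} use hysteresis for a related purpose, namely to make reconfiguration delays rare.

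Our Lyapunov function is a reparametrization of the function $\sum_i\int_0^{Q_i}f$ used in \cite{SS12,SuSh}. For $f(x)=x^a$ it is the $\ell_{1+a}$ norm. Shah, Tsitsiklis and Zhong \cite{STZ10} used this norm, smoothed when $a<1$, to obtain constant negative drift under exact maximum-weight scheduling. Bounding the drift of such a function by a tangent line is a familiar step in the quadratic case; see, e.g., \cite{MS15}. Charging rare expensive operations to many cheap ones is the standard device of amortized analysis. What is new here is its use to count bad slots up to a stopping time.

\subsection{Organization}

Section~\ref{sec:pre} fixes the model. Section~\ref{sec:main} states the theorem and derives it from two lemmas. Section~\ref{sec:app} checks its hypotheses for the examples of \cite{SuSh}, and Section~\ref{sec:proofs} proves the lemmas. The counterexample is in Appendix~\ref{app:counter}.

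\section{Preliminaries}\label{sec:pre}

\subsection{Network Model}

There are $n$ buffers and a set $\mathcal S\subset\{0,1\}^n$ of schedules. In slot $t\in\mathbb Z_+$ the network uses a schedule $\bsigma(t)\in\mathcal S$, and the queue lengths $Q_i(t)\in\mathbb Z_+$ obey
\[
Q_i(t+1)=Q_i(t)+A_i(t)-\sigma_i(t)\,\ind_{\{Q_i(t)>0\}}.
\]
The arrivals $A_i(t)\in\mathbb Z_+$ are independent, with mean $\lambda_i\in[0,1]$ and variance at most $\mu^2$. They need not be identically distributed. We write $\|\cdot\|$ for the maximum norm, so that $\|\bQ\|$ is the length of the longest queue, and we write $f(\bQ)$ for the vector with entries $f(Q_i)$.

\subsection{Performance Metric}

Let $\mathcal C$ be the convex hull of $\mathcal S$. Let $\Lambda^o$ consist of the vectors $\blambda\in\mathbb R_+^n$ that lie strictly below some point of $\mathcal C$ in every coordinate.

\begin{definition}[\cite{SuSh}]
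An algorithm is \emph{throughput-optimal} if, for every $\blambda\in\Lambda^o$, almost surely $\liminf_{t\to\infty}\sum_iQ_i(t)<\infty$.
\end{definition}

\section{Scheduling using Interactive Oracles}\label{sec:main}

\subsection{Oracle System}

A query to the oracle consists of a weight vector $\bW\in\mathbb Z_+^n$ and a piece of \emph{advice} $\ba$ from an arbitrary set. The answer consists of a schedule and new advice. It is a function of the query and of a fresh random seed. Call $\bsigma\in\mathcal S$ \emph{$\eta$-optimal for $\bW$} if $\bsigma\cdot\bW\ge(1-\eta)\max_{\brho\in\mathcal S}\brho\cdot\bW$. The oracle is assumed to have a convergence time $h\ge0$ in the following sense.
\begin{enumerate}
\item[\bf C0.] Let $\eta,\delta\in(0,1)$ and let $\|\bW\|$ be large enough. Start from any advice and query the oracle repeatedly with $\bW$, each time passing on the advice just received. For every integer $k\ge h(\|\bW\|,\eta,\delta)$, the $(k+1)$-st schedule is $\eta$-optimal for $\bW$ with probability at least $1-\delta$.
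\end{enumerate}

\subsection{Scheduling Algorithm}

Given $f,g:\mathbb R_+\to\mathbb R_+$, define the target weights
\[
U_i(\bQ):=\max\{f(Q_i),\,g(\|\bQ\|)\},\qquad U_i(t):=U_i(\bQ(t)).
\]
The algorithm of \cite{SuSh} does the following in slot $t$.
\begin{itemize}
\item[$\circ$] It submits the query $(\bW(t),\ba(t))$ and receives $(\bsigma(t+1),\ba(t+1))$.
\item[$\circ$] If $|W_i(t)-U_i(t+1)|>2$, it lets $W_i(t+1)$ be the integer nearest to $U_i(t+1)$. We then say that $W_i$ is \emph{reset} at time $t+1$. Otherwise $W_i(t+1)=W_i(t)$.
\end{itemize}
We allow any initial state with $|W_i(0)-U_i(0)|\le2$ for all $i$. A reset leaves $W_i$ within $1/2$ of $U_i$, so
\begin{align}
|W_i(t)-U_i(t)|&\le2&&\text{for all }t,\label{eq:close}\\
|U_i(t)-U_i(s)|&\ge3/2&&\text{if $s<t$ are consecutive reset times of $W_i$.}\label{eq:gap}
\end{align}
The seed used in slot $t$ is denoted by $\xi(t)$. The seeds are i.i.d.\ and independent of the arrivals. Let $\F_t$ be generated by the arrivals and seeds of the slots before $t$. Then $\bQ(t)$, $\bW(t)$, $\ba(t)$ and $\bsigma(t)$ are $\F_t$-measurable.

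The conditions of \cite[Theorem 2]{SuSh} are {\bf C0} and the following. All limits are taken as $x\to\infty$, for each fixed $\eta,\delta$.
\begin{enumerate}
\item[\bf C1.] Both $f$ and $g$ are concave, increasing and differentiable (we allow infinite slope at $0$).
\item[\bf C2.] $g(x)\to\infty$ and $g(x)/f(x)\to0$.
\item[\bf C3.] $f(0)=0$.
\item[\bf C4.] $f'(x)\to0$ and $g'(x)\to0$.
\item[\bf C5.] $h(f(x),\eta,\delta)/x\to0$.
\item[\bf C6.] $f'\big(f^{-1}(g((1-c)x))\big)\,h\big(f((1+c)x),\eta,\delta\big)\to0$, for some constant $c\in(0,1)$.
\end{enumerate}
We replace the last two by a single condition.
\begin{enumerate}
\item[\bf C6$'$.] $\varphi(x)\,h(f(x)+2,\eta,\delta)\to0$, where $\varphi(x):=f'\big(f^{-1}(g(x)+1)\big)$.
\end{enumerate}
Under {\bf C1}--{\bf C4}, $f$ is a bijection of $\mathbb R_+$, and $\varphi$ is positive, nonincreasing and tends to $0$.

\begin{theorem}\label{thm:main}
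Under {\bf C0}--{\bf C4} and {\bf C6$'$}, the algorithm is throughput-optimal. More precisely, let $\blambda\in\Lambda^o$, and choose $\varepsilon\in(0,1)$ such that $\blambda+2\varepsilon\mathbf 1\le\bar\brho$ for some $\bar\brho\in\mathcal C$. There is a constant $K$ such that, from every initial state,
\begin{equation}\label{eq:hit}
\E[\tau]\le\frac{3n^2}{\varepsilon}\,\|\bQ(0)\|,\qquad\text{where }\tau:=\inf\{t\ge0:\|\bQ(t)\|\le K\}.
\end{equation}
\end{theorem}

The theorem of Suk and Shin follows, with its correction in part (a).

\begin{corollary}\label{cor:ss}
Under {\bf C0}--{\bf C4}, the conclusions of Theorem~\ref{thm:main} hold in each of these cases:
\begin{enumerate}
\item[(a)] {\bf C6} holds with $f((1+c)x)+2$ as the first argument of $h$;
\item[(b)] {\bf C6} holds as printed, and $g'(x)\le f'(x)/2$ for all large $x$;
\item[(c)] {\bf C6} holds as printed, and $xf'(x)\to\infty$.
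\end{enumerate}
\end{corollary}

\begin{proof}
Given a large $y$, choose $x$ so that the first argument of $h$ in the assumed condition equals $f(y)+2$. Since $f'\circ f^{-1}$ is nonincreasing, {\bf C6$'$} follows once we show $g((1-c)x)\le g(y)+1$. In case (a), $(1+c)x=y$. In case (b), $g((1+c)x)-g(y)\le\frac12\big(f((1+c)x)-f(y)\big)=1$. In case (c), $f((1+c)x)-f((1-c)x)\ge2cxf'((1+c)x)\ge2$, so $(1-c)x\le y$.
\end{proof}

If $g'/f'$ has a limit, that limit is $0$ by {\bf C2} and l'H\^opital's rule, and case (b) applies. So the printed conditions can be insufficient only when $g'/f'$ oscillates. Appendix~\ref{app:counter} shows that this does happen.

\begin{proposition}\label{prop:counter}
There are a two-buffer network, arrivals that are i.i.d.\ in time with finite variance and $\blambda\in\Lambda^o$, an oracle, and functions $f,g,h$ satisfying {\bf C0}--{\bf C6} as printed, such that $\|\bQ(t)\|\to\infty$ almost surely.
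\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\delta:=\varepsilon/(6n^4)$. Call slot $t$ \emph{bad} if $\bsigma(t)$ is not $\delta$-optimal for $\bW(t)$, and let $B(t)$ be the indicator of this event. Define
\[
\Phi(x):=\int_0^xf(s)\,ds,\qquad L(t):=\Phi^{-1}\Big(\sum_i\Phi(Q_i(t))\Big).
\]
Since $\Phi$ is convex and $\Phi(0)=0$, we have $n\Phi(x)\le\Phi(nx)$, and hence
\begin{equation}\label{eq:norm}
\|\bQ(t)\|\le L(t)\le n\|\bQ(t)\|.
\end{equation}
The next two lemmas are proved in Section~\ref{sec:proofs}. They hold for every $K$ above a threshold that depends only on $n,\varepsilon,\mu,f,g$ and the oracle.

\begin{lemma}\label{lem:drift}
If $\|\bQ(t)\|>K$, then $\E[L(t+1)-L(t)\mid\F_t]\le-\varepsilon/n+nB(t)$.
\end{lemma}

\begin{lemma}\label{lem:count}
Let $T\in\mathbb Z_+$ and $N:=\min\{\tau,T\}$. Then $\E\big[\sum_{t<N}B(t)\big]\le3n^2\delta\,\big(\|\bQ(0)\|+\E[N]\big)$.
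\end{lemma}

The event $\{t<N\}$ belongs to $\F_t$, so we may sum Lemma~\ref{lem:drift} over $t<N$ and take expectations. By \eqref{eq:norm} and Lemma~\ref{lem:count},
\[
0\le\E[L(N)]\le n\|\bQ(0)\|-\frac\varepsilon n\,\E[N]+\frac{\varepsilon}{2n}\big(\|\bQ(0)\|+\E[N]\big).
\]
Thus $\E[N]\le(2n^2/\varepsilon+1)\|\bQ(0)\|$, and letting $T\to\infty$ gives \eqref{eq:hit}.

Given $\F_s$, the system from time $s$ onward satisfies the same assumptions. So almost surely, for every $s$ there is a $t\ge s$ with $\|\bQ(t)\|\le K$. Therefore $\liminf_t\sum_iQ_i(t)\le nK$. \qed

\medskip
Positive recurrence in the sense of \cite{SuSh} also follows. Applying \eqref{eq:hit} from time $1$ shows that the first $t\ge1$ with $\|\bQ(t)\|\le K$ has mean at most $1+3n^2(\|\bQ(0)\|+n)/\varepsilon$. This is uniformly bounded on any set of states with bounded queues.

\section{Applications}\label{sec:app}

Suk and Shin consider four oracles \cite[Section 4]{SuSh}. With the convergence times $h$ that they report, their choices of $f$ and $g$ satisfy Theorem~\ref{thm:main} over the same parameter ranges. Conditions {\bf C1}--{\bf C4} are immediate, so we check {\bf C6$'$}.

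\smallskip\noindent{\bf Random search and the primal-dual method.}
Here $h$ does not depend on the weights, and $f(x)=x^a$, $g(x)=x^b$ with $0<b<a<1$. Condition {\bf C6$'$} reduces to $\varphi\to0$.

\smallskip\noindent{\bf Markov chain Monte Carlo.}
Here $h(w,\eta,\delta)=O(e^{Cw})$ for a constant $C$, while $f(x)=\ell^a-1$ and $g(x)=\ell^b-1$, with $\ell=\log(x+e)$ and $0<a^2<b<a<1$. Since $f'(z)\le1/(z+e)$, the product in {\bf C6$'$} is $O(\exp(C\ell^a-\ell^{b/a}))$, which tends to $0$.

\smallskip\noindent{\bf Belief propagation.}
Here $h(w,\eta,\delta)=O(w)$, and $f(x)=x^a$, $g(x)=x^b$ with $0<a^2/(1-a)<b<a<1/2$. The product is $O(x^{a-b(1-a)/a})$, which tends to $0$.

\section{Proofs of Lemmas~\ref{lem:drift} and~\ref{lem:count}}\label{sec:proofs}

We take $K$ so large that $f(x)\ge2g(x)+1$ for $x>K$. If $\|\bQ(t)\|>K$, the largest target weight is then $f(\|\bQ(t)\|)$, and \eqref{eq:close} gives
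\begin{equation}\label{eq:wmax}
\big|\,\|\bW(t)\|-f(\|\bQ(t)\|)\,\big|\le2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:drift}}

We omit the argument $t$ where possible, and write $x=\|\bQ\|$ and $d_i=Q_i(t+1)-Q_i(t)$. By {\bf C1} and {\bf C3}, $f$ is subadditive, so it varies by at most $f(1)|d_i|$ between $Q_i$ and $Q_i+d_i$. Together with the convexity of $\Phi$, this gives
\[
f(L)\,\big(L(t+1)-L\big)\le\Phi(L(t+1))-\Phi(L)=\sum_i\int_{Q_i}^{Q_i+d_i}f(s)\,ds\le\sum_i\big(f(Q_i)\,d_i+f(1)\,d_i^2\big).
\]
We have $f(Q_i)d_i=f(Q_i)(A_i-\sigma_i)$ because $f(0)=0$, and $d_i^2\le A_i^2+1$. Hence
\begin{equation}\label{eq:step}
f(L)\,\E[L(t+1)-L\mid\F_t]\le(\blambda-\bsigma)\cdot f(\bQ)+nf(1)(\mu^2+2).
\end{equation}
Let $M:=\max_{\brho\in\mathcal S}\brho\cdot\bW\le n\|\bW\|$. The choice of $\varepsilon$ gives $\blambda\cdot\bW\le M-2\varepsilon\|\bW\|$, and the definition of $B$ gives $M-\bsigma\cdot\bW\le(\delta+B)M$. Since $n\delta\le\varepsilon/2$,
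\[
(\blambda-\bsigma)\cdot\bW\le\big(-\tfrac32\varepsilon+nB\big)\|\bW\|.
\]
By \eqref{eq:close} and \eqref{eq:wmax}, replacing $\bW$ by $f(\bQ)$ changes the left side by at most $n(g(x)+2)$ and the right side by at most a constant. These errors, and the constant in \eqref{eq:step}, are $o(f(x))$ by {\bf C2}. So for large $K$, the right side of \eqref{eq:step} is at most $(-\varepsilon+nB)f(x)$. Now divide by $f(L)$, which lies between $f(x)$ and $nf(x)$ by \eqref{eq:norm} and subadditivity. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

By \eqref{eq:wmax}, we may take $K$ so large that {\bf C0} with $\eta=\delta$ applies to $\bW(t)$ whenever $\|\bQ(t)\|>K$. For such $t$, let
\[
H(t):=\big\lceil h(\|\bW(t)\|,\delta,\delta)\big\rceil+1.
\]
The following deterministic estimate, proved in Section~\ref{sec:distance}, compares this number of queries with a distance.

\begin{proposition}\label{prop:distance}
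Let $K$ be large enough and $\|\bQ(t)\|>K$. If $\bQ'\in\mathbb Z_+^n$ satisfies $|U_i(t)-U_i(\bQ')|\ge3/2$ for some $i$, then $H(t)\le\delta\|\bQ(t)-\bQ'\|$. In particular, $H(t)\le\delta\|\bQ(t)\|$.
\end{proposition}

For $t<N$, consider an auxiliary run of the oracle that starts from $\ba(t)$, uses the seeds $\xi(t),\xi(t+1),\dots$, and keeps the weights fixed at $\bW(t)$. Let $Z(t)$ be the indicator that its $H(t)$-th schedule is not $\delta$-optimal for $\bW(t)$. These seeds are independent of $\F_t$, so {\bf C0} gives $\E[Z(t)\mid\F_t]\le\delta$ on $\{t<N\}$.

Split the slots $0,\dots,N-1$ into \emph{epochs}, the maximal intervals on which $\bW$ is constant. Consider an epoch that starts at $r$, and a slot $t\ge r+H(r)$ in it. The $H(r)$ queries preceding time $t$ all used $\bW(r)$, so they coincide with those of the auxiliary run started at $t-H(r)$. Thus $B(t)=Z(t-H(r))$, and $t-H(r)$ lies in the same epoch. Bounding $B$ by $1$ on the first $H(r)$ slots of each epoch, we get
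\begin{equation}\label{eq:split}
\sum_{t<N}B(t)\le\sum_{t<N}Z(t)+\sum_{r}H(r),
\end{equation}
where $r$ ranges over the starting times of the epochs.

Let $D:=\sum_{t<N}\|\bQ(t+1)-\bQ(t)\|$ be the distance traveled by the queue vector. Fix $i$, and let $r_1<r_2<\cdots$ be the reset times of $W_i$ before $N$. By Proposition~\ref{prop:distance} and \eqref{eq:gap},
\[
H(r_1)\le\delta\|\bQ(r_1)\|,\qquad H(r_j)\le\delta\|\bQ(r_j)-\bQ(r_{j-1})\|\quad(j\ge2).
\]
By the triangle inequality, these terms add up to at most $\delta(\|\bQ(0)\|+D)$. Every epoch starts at a reset of some $W_i$, except the one that starts at $0$, for which $H(0)\le\delta\|\bQ(0)\|$. Hence, on every sample path,
\begin{equation}\label{eq:charge}
\sum_rH(r)\le(n+1)\delta\|\bQ(0)\|+n\delta D.
\end{equation}
Finally, $\{t<N\}\in\F_t$ and $\|\bQ(t+1)-\bQ(t)\|\le1+\sum_iA_i(t)$. Therefore $\E[\sum_{t<N}Z(t)]\le\delta\,\E[N]$ and $\E[D]\le(n+1)\E[N]$. Taking expectations in \eqref{eq:split} and \eqref{eq:charge} proves the lemma, since $n^2+n+1\le3n^2$. \qed

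\subsection{Proof of Proposition~\ref{prop:distance}}\label{sec:distance}

Write $\bQ=\bQ(t)$, $x=\|\bQ\|$, $d=\|\bQ-\bQ'\|$ and $z=f^{-1}(g(x)+1)$, so that $\varphi(x)=f'(z)$. The function $u(q):=\max\{f(q),g(x)\}$ varies by $1$ on $[0,z]$ and has slope at most $\varphi(x)$ beyond $z$. Since $U_i(\bQ)=u(Q_i)$,
\[
|U_i(\bQ)-u(Q_i')|\le1+\varphi(x)\,d.
\]
The function $g$ is concave and nonnegative, so each of its chords with an endpoint at $x$ has slope at most $g(x)/x$. Also $g(x)\le f(x)-f(z)\le\varphi(x)\,x$, by the choice of $K$ and the concavity of $f$. Therefore
\[
|u(Q_i')-U_i(\bQ')|\le\big|g(x)-g(\|\bQ'\|)\big|\le\varphi(x)\,d.
\]
Adding the two bounds gives $3/2\le1+2\varphi(x)d$, that is, $d\ge1/(4\varphi(x))$.

It remains to show that $\varphi(x)H(t)\le\delta/4$. Define $y$ by $f(y)+2=\|\bW(t)\|$. By \eqref{eq:wmax} we have $f(x)-4\le f(y)\le f(x)$. So $y\le x$, and $y\to\infty$ as $x\to\infty$. Since $\varphi$ is nonincreasing,
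\[
\varphi(x)H(t)\le\varphi(y)\big(h(f(y)+2,\delta,\delta)+2\big).
\]
By {\bf C6$'$} and $\varphi\to0$, this is at most $\delta/4$ when $K$ is large.

For the last assertion take $\bQ'=\mathbf 0$, noting that $U_i(\bQ)-U_i(\mathbf 0)\ge g(x)-g(0)\ge3/2$ when $K$ is large. \qed

\section{Conclusion}

Scheduling with one oracle query per slot is stable because the queues must travel far to force the oracle to restart. Measuring that distance along each sample path removes the need to confine the queues over a long window, and reduces the theorem to a count of bad slots and a one-step drift bound. The argument uses the rule for updating the weights only through \eqref{eq:close} and \eqref{eq:gap}, so it applies to any other non-anticipating rule with these two properties.

\begin{thebibliography}{99}

\bibitem{ESP05} A.~Eryilmaz, R.~Srikant and J.~R.~Perkins. Stable scheduling policies for fading wireless channels. \emph{IEEE/ACM Transactions on Networking}, 13:411--424, 2005.

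\bibitem{FK04} S.~Foss and T.~Konstantopoulos. An overview of some stochastic stability methods. \emph{Journal of the Operations Research Society of Japan}, 47:275--303, 2004.

\bibitem{GS10} J.~Ghaderi and R.~Srikant. On the design of efficient CSMA algorithms for wireless networks. arXiv:1003.1364, 2010.

\bibitem{H63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{MS15} S.~T.~Maguluri and R.~Srikant. Queue length behavior in a switch under the MaxWeight algorithm. arXiv:1503.05872, 2015.

\bibitem{RSS09} S.~Rajagopalan, D.~Shah and J.~Shin. Network adiabatic theorem: an efficient randomized protocol for contention resolution. In \emph{Proc.\ ACM SIGMETRICS}, 2009.

\bibitem{SS12} D.~Shah and J.~Shin. Randomized scheduling algorithm for queueing networks. \emph{Annals of Applied Probability}, 22:128--171, 2012.

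\bibitem{STZ10} D.~Shah, J.~N.~Tsitsiklis and Y.~Zhong. Qualitative properties of $\alpha$-weighted scheduling policies. arXiv:1003.5979, 2010.

\bibitem{SuSh} T.~Suk and J.~Shin. Scheduling using interactive optimization oracles for constrained queueing networks. arXiv:1407.3694, 2014. Journal version: \emph{Mathematics of Operations Research}, 42:723--744, 2017.

\bibitem{T98} L.~Tassiulas. Linear complexity algorithms for maximum throughput in radio networks and input queued switches. In \emph{Proc.\ IEEE INFOCOM}, 1998.

\bibitem{TE92} L.~Tassiulas and A.~Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Transactions on Automatic Control}, 37:1936--1948, 1992.

\bibitem{WJ15} C.-H.~Wang and T.~Javidi. Adaptive policies for scheduling with reconfiguration delay: an end-to-end solution for all-optical data centers. arXiv:1511.03417, 2015.

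\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Just before $W_1$ is reset downward, it exceeds $f(Q_1)$ by almost $2$, and {\bf C6} as printed does not control the oracle in that situation. We build an oracle that, at a sparse sequence of levels, uses buffer $2$ to keep restarting itself, so that buffer $1$ cannot drain past the level. Occasional large arrivals then carry buffer $1$ from each level to a higher one.

\smallskip\noindent{\bf The functions.}
Put $x_k:=e^{k^3}$ for $k\in\mathbb Z_+$, and
\[
f(x):=\log(1+x),\qquad g(x):=\sum_{j\ge1}\frac{j\,x}{x+x_j},\qquad G(w):=g(e^w/2),\qquad h(w):=\left\lceil\frac{e^{G(w)}}{1+G(w)}\right\rceil.
\]
The function $h$ is nondecreasing and does not depend on $\eta,\delta$. The function $g$ is smooth, increasing, concave and unbounded. Also $g(x_k)=O(k^2)$, so $g(x)=O((\log x)^{2/3})$. This gives {\bf C1}--{\bf C5}.

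For {\bf C6} take $c=1/4$. We have $f'(f^{-1}(u))=e^{-u}$. For $x\ge4$, the number $\gamma:=G(f(5x/4))=g(1/2+5x/8)$ is at most $g(3x/4)$. So the product in {\bf C6} is at most $1/(1+\gamma)+e^{-\gamma}$, which tends to $0$.

Define
\[
v_k:=g(2x_k/5)+2,\qquad R_k:=e^{v_k+2}+2,\qquad h_k:=h(k^3).
\]
The $k$-th term of $g$ alone shows that $G(k^3)-g(2x_k/5)\ge k(\frac13-\frac27)=k/21$. Since $G(k^3)=O(k^2)$, for large $k$ we have
\begin{equation}\label{eq:scales}
h_k>4R_k,\qquad h_k\ge e^{k/30},\qquad h_k=e^{O(k^2)}=o(x_k).
\end{equation}

\smallskip\noindent{\bf The network and the oracle.}
Let $\mathcal S=\{0,1\}^2$. Let $\pr[A_1(t)\ge m]=(m+1)^{-3}$ for $m\in\mathbb Z_+$, and let $A_2(t)$ be Bernoulli with mean $1/2$. The variances are finite and both means are below $1$, so $\blambda\in\Lambda^o$.

The advice stores the weight vector of the previous query and a counter. On a query with weights $\bW$, the oracle increases the counter by $1$ if $\bW$ equals the stored vector, and sets it to $0$ otherwise. It stores $\bW$ and returns the schedule given by
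\[
\sigma_1=1\iff\text{counter}\ge h(\|\bW\|),\qquad\qquad\sigma_2=1\iff W_2>v_{\lfloor W_1^{1/3}\rfloor}.
\]
From any advice, after more than $h(\|\bW\|)$ queries with the same $\bW$, the schedule misses the maximum weight by at most $v_{\lfloor W_1^{1/3}\rfloor}=O(\|\bW\|^{2/3})$. So {\bf C0} holds.

Start with $\bQ(0)=\bW(0)=\mathbf 0$, $\bsigma(0)=(1,1)$ and any advice. Let $k(t):=\max_{s\le t}\lfloor W_1(s)^{1/3}\rfloor$ be the highest level reached so far. If $\sigma_2(s)=1$, then $Q_2(s+1)\le\max\{Q_2(s),1\}$. If $\sigma_2(s)=0$, then $f(Q_2(s-1))\le v_{k(s-1)}+2$ by \eqref{eq:close}, and so $Q_2(s+1)\le R_{k(s-1)}$. By induction,
\begin{equation}\label{eq:q2}
Q_2(t)\le R_{k(t)}\qquad\text{for all }t.
\end{equation}

\smallskip\noindent{\bf The arrivals.}
Let $T_k:=\lceil x_{k+1}^4\rceil$. Almost surely, the following hold for all large $k$.
\begin{enumerate}
\item[(i)] Some slot before $T_k$ brings at least $e^2x_{k+1}$ packets to buffer $1$.
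\item[(ii)] Every block of $h_k$ consecutive slots that starts before $T_k$ brings between $h_k/4$ and $3h_k/4$ packets to buffer $2$.
\end{enumerate}
Indeed, (i) fails with probability $e^{-\Omega(x_{k+1})}$. By Hoeffding's inequality \cite{H63}, a Binomial$(m,1/2)$ variable differs from $m/2$ by more than $m/4$ with probability at most $2e^{-m/8}$. So (ii) fails with probability at most $2T_ke^{-h_k/8}$. Both bounds are summable, the second by \eqref{eq:scales}, and the Borel--Cantelli lemma applies. By (i) and \eqref{eq:close}, $k(T_k)>k$ for all large $k$. In particular, $k(t)\to\infty$.

\smallskip\noindent{\bf High levels are never crossed downward.}
We claim that for all large $k$ there is no $t$ with
\[
k(t)=k\qquad\text{and}\qquad W_1(t)\ge k^3>W_1(t+1).
\]
This suffices. The inequality $W_1(t)\ge k(t)^3$ holds whenever $k(t)$ has just increased, so by the claim it holds for all large $t$. Then $W_1(t)\to\infty$, and $\|\bQ(t)\|\to\infty$ by \eqref{eq:close}.

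Suppose that such a $t$ exists. Then $t<T_k$. We have $U_1(t)\ge k^3-2$, whereas $f(Q_2(t))=O(k^2)$ by \eqref{eq:q2}. Since $g<f$ at large arguments, buffer $1$ is the longer one and $U_1(t)=f(Q_1(t))$. As $Q_1$ is large and falls by at most $1$ per slot, the downward reset at time $t+1$ gives
\[
U_1(t)-\tfrac12<U_1(t+1)<W_1(t)-2\le U_1(t).
\]
This has three consequences.
\begin{itemize}
\item[$\circ$] The new weight is $W_1(t+1)=W_1(t)-2$. Hence $U_1(t+1)<k^3-1$ and $Q_1(t+1)<x_k/e$.
\item[$\circ$] We have $W_1(t)-U_1(t)>3/2$, so $W_1$ was not reset at time $t$. Hence $W_1(t-1)=W_1(t)$, and $k^3\le W_1(t-1)<(k+1)^3$.
\item[$\circ$] We have $f(Q_1(t+1))\le U_1(t+1)<f(Q_1(t))$, so $\sigma_1(t)=1$.
\end{itemize}
By the last two, the counter was at least $h_k$ after the query in slot $t-1$. Since $\bW(t-1)\ne\bW(0)$, it follows that $\bW$ is constant on $[t-1-h_k,\,t-1]$. Thus $\sigma_2(s)$ takes the same value in all $h_k$ slots $s\in[t-h_k,\,t-1]$, and this value is $1$ exactly when $W_2(s)>v_k$. In these slots, \eqref{eq:scales} and \eqref{eq:q2} also give
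\[
\|\bQ(s)\|\le\max\{x_k/e+h_k+1,\;R_k\}\le2x_k/5.
\]

If the common value of $\sigma_2$ is $0$, then $Q_2$ rises by at least $h_k/4$ over these slots, by (ii). If it is $1$, then $U_2(s)\ge W_2(s)-2>g(2x_k/5)\ge g(\|\bQ(s)\|)$, which forces $Q_2(s)>0$. A packet then leaves buffer $2$ in each of these slots, so $Q_2$ falls by at least $h_k/4$, again by (ii). Both cases are impossible, because $0\le Q_2\le R_k<h_k/4$ up to time $t$. This proves the claim. \qed

\end{document}
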